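\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\uE}{\underline E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\bE}{\mathbf E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\Ui}{U_{\mathrm{init}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{The DC Kerr Effect through Caustics, up to the Critical Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

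\begin{document}

\begin{abstract}
We justify the DC Kerr effect for the quasilinear Maxwell system in an inhomogeneous medium, with no condition on the rays. Let the wavelength be $2\pi h$ and the applied field be of size $h^{1/2}$. Every nearly monochromatic beam of $L^2$ size $a\le c\,h/\sqrt{\log(1/h)}$ generates a smooth solution on a fixed time interval. Its polarization obeys a linear transport law, with relative error $O(h+ah^{-1}\sqrt{\log(1/h)})$, on caustics and beyond them. This was known for plane waves of size $h^{3/2}$ at constant speed. The law fails for some beams whose size is a small multiple of $h$, so our range is optimal up to the logarithm. We also recover $\chi^{(3)}$ using a single applied field, allowing conjugate points.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find out for which beams, and in which media, the DC Kerr effect correctly describes solutions of the nonlinear Maxwell system. In this effect, a static electric field makes a medium with a cubic response birefringent, and the polarization of light crossing the medium changes \cite{Bo}. The usual derivation discards the action of the beam on itself. That step is doubtful when the beam focuses, since near a focus the beam can be much stronger than the applied field.

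In units with $\epsilon_0=\mu_0=1$, the model is
\begin{equation}\label{Max}
\begin{gathered}
\p_tD=\curl H,\qquad \p_tH=-\curl E,\qquad \dv D=\dv H=0,\\
D=\ve E+\chi[E,E,E],\qquad \ve=1+\chi^{(1)}(x)>0,
\end{gathered}
\end{equation}
on $\R_t\times\R^3_x$. Here $\chi(x)$ is a fully symmetric $4$-tensor, and $\chi[X,Y,Z]_i=\chi_{ijkl}X_jY_kZ_l$. The \emph{isotropic} case is $\chi[E,E,E]=\chi^{(3)}(x)|E|^2E$.

The closest earlier work is that of Eptaminitakis and Stefanov \cite{ES}, from which we take the model and the size $h^{1/2}$ of the applied field. They treat the isotropic case with $\ve=1$, an applied field which is constant to leading order, and a plane wave of amplitude $h^{3/2}$ traveling perpendicularly to it. They build a WKB expansion and justify it by a theorem of Gu\`es \cite{Gu}. In their concluding section they suggest that a variable $\ve$ can be handled as long as no caustics form, and they explain why their construction needs a beam weaker than the applied field by a factor $h$.

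Theorem~\ref{thm1} below allows arbitrary $\ve$, $\chi$, applied fields and caustics, and raises the size of the beam from $h^{3/2}$ to almost $h$. Theorem~\ref{thm2} shows that the exponent $1$ cannot be lowered. The square of the $L^2$ size is proportional to the power of the beam, so the threshold scales like the critical power for self-focusing, which is proportional to the square of the wavelength \cite{Bo}.

Nonlinear waves at caustics were classified formally by Hunter and Keller \cite{HK}. The rigorous results that we know of concern semilinear equations; see Joly, M\'etivier and Rauch \cite{JMR2,JMR3}, Carles and Rauch \cite{CR}, and the survey \cite{Du}. The quasilinear theory of \cite{Gu,JMR1} rests on Lipschitz bounds uniform in $h$, which fail at a focus. Well-posedness at low regularity, as in \cite{Sc}, does not give a uniform time of existence either, because our data can be unbounded in $H^s$ for every $s>1$. On the inverse side, $\chi^{(3)}$ is recovered in \cite{ES} for $\ve=1$, with an applied field that turns with the beam, and in \cite{AZ} for a time-harmonic model.

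We construct no nonlinear asymptotic solution. Instead, we treat the phase of the carrier as an extra periodic variable, as in the singular systems of \cite{JMR1}. The phase $t/h$ never degenerates, whatever the rays do. A Morawetz estimate \cite{Mo}, in the Morrey--Campanato form of \cite{PV} (see \cite{DS} for linear Maxwell systems), shows that the energy density of the highest derivatives, integrated in time, is a one-dimensional measure. The lower derivatives solve Helmholtz equations, so they can be restricted to such measures, as eigenfunctions are restricted to curves and fractals in \cite{BGT,EP}. The new point is that these two estimates close on each other without loss of derivatives.

\section{Main results}

Assume that $\chi^{(1)}$ and $\chi$ are real, smooth, and compactly supported in $B=B(0,R)$. An \emph{applied field} is a family of smooth fields $\uE=\uE(x,h)$ with
\begin{equation}\label{static}
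\curl\uE=0,\quad \dv\big(\ve\uE+h\chi[\uE,\uE,\uE]\big)=0,\quad \uE=\uE_0+O(h)\ \text{in }C^\infty(\bar B).
\end{equation}
Then $(h^{1/2}\uE,0)$ solves \eqref{Max}. If \eqref{static} holds only in a domain containing $\bar B$, as in \cite{ES}, then the solutions below satisfy \eqref{Max} in that domain. We write
\[
E=h^{1/2}\uE+\cE,\qquad u=(\cE,H),\qquad u|_{t=0}=f .
\]
Fix a compact set $\mathcal K$ disjoint from $\bar B$. The datum $f$ is a pair of real, smooth, divergence free fields supported in $\mathcal K$. We measure it by
\[
\|f\|_{\ell,h}=\big\|\big(1+\big|\sqrt{-\Delta}-h^{-1}\big|\big)^{\ell}f\big\|_{L^2}.
\]
This norm asks that the frequency be $h^{-1}+O(1)$, and puts no restriction on directions. It is bounded uniformly in $h$ for fields $h\curl(U\cos(\psi/h))$ with $U\in C_0^\infty$ and $|\nabla\psi|=1$ on $\supp U$, since $h\Delta+h^{-1}$ preserves expressions of this type. Converging spherical waves are an example.

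Set $K=3\chi[\uE,\uE,\cdot\,]$ and $K_0=3\chi[\uE_0,\uE_0,\cdot\,]$. Let $u^\lin$ and $u^\off$ solve the \emph{linear} Maxwell systems with permittivities $\ve+hK$ and $\ve$, respectively, and with datum $f$. Thus $u^\off$ is the linear beam with the applied field switched off.

The rays are the Hamiltonian curves of $p=\frac12(1+|\xi|^2/\ve)$ on $\{p=1\}$, that is, the unit speed geodesics of $\ve\,dx^2$. Let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. Fix $\varphi\in C_0^\infty((\frac34,\frac32))$ equal to $1$ near $1$, and put
\begin{equation}\label{b}
b^\off=-\frac{\varphi(p)}{2\ve}\,\xi\otimes\nabla\log\ve,\qquad b=b^\off+\frac{i\varphi(p)}{2\ve}\,\Pi_\xi K_0 .
\end{equation}
Define the matrix $Q(t,x,\xi)$ by $\p_tQ+\{p,Q\}=bQ$, $Q|_{t=0}=\Id$. Define $Q^\off$ in the same way from $b^\off$, and set
\[
J=Q\,(Q^\off)^{-1}.
\]
For bounded $t$, these matrices equal $\Id$ outside a compact set. Along a ray, $\dot\eta=b^\off\eta$ is Rytov's law, and $\dot\eta=b\eta$ is the transport law of a weakly anisotropic medium \cite{Sh,NS}. Both preserve the condition $\eta\perp\xi$. So $J$, restricted to $\xi^\perp$, is the change of polarization caused by the applied field.

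Below, $\Op$ is the standard semiclassical quantization, $H^m_h$ is the semiclassical Sobolev space, $\p=\p_{t,x}$, and $\cE_+=\cE+ih\p_t\cE$. In particular $\cE=\re\cE_+$.

\begin{theorem}\label{thm1}
Fix $T>0$ and an integer $m\ge0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{[The applied field.]} For each $E_\infty\in\R^3$ and small $h$, there is a solution of \eqref{static} on all of $\R^3$ with $\uE-E_\infty\in L^2$. Its leading term $\uE_0$ does not depend on $\chi$, and equals $E_\infty$ if $\ve=1$.

\item \emph{[The beam, through any caustic.]} Given an applied field, there are $\ell,\kappa_0,h_0,C>0$ with the following property. If $0<h\le h_0$, $\|f\|_{\ell,h}\le a$, and
\begin{equation}\label{kappa}
\kappa:=\frac ah\sqrt{\log\frac1h}\le\kappa_0,
\end{equation}
then \eqref{Max} has a unique smooth solution on $[0,T]\times\R^3$ with $u|_{t=0}=f$. For $|\beta|\le m+1$ it satisfies $\|(h\p)^\beta u\|_{L^\infty}\le Ca/h$ and
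\[
\sup_{0\le t\le T}\|(h\p)^\beta(u-u^\lin)\|_{L^2}+h\|(h\p)^\beta(u-u^\lin)\|_{L^\infty}\le C\kappa a .
\]

\item \emph{[The DC Kerr law.]} Under the assumptions of (b),
\begin{equation}\label{law}
\sup_{0\le t\le T}\big\|\cE_+-\Op(J(t))\,\cE^\off_+\big\|_{H^m_h}\le C(\kappa+h)\,a .
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) is a whole space version of \cite[Theorem 1(a)]{ES}, proved by the same contraction argument. The substance is in (b) and (c).

To discuss sharpness, we go back to the setting of \cite{ES}: $\ve=1$, $\chi$ is isotropic, and $\uE_0=|\uE_0|e_3$ is constant. Put $\phi=x_1-t$, $x'=(x_2,x_3)$, and
\[
\tau(x)=\tfrac12|\uE_0|^2\int_{-\infty}^0\chi^{(3)}(x+se_1)\,ds,\qquad J_0=\diag(1,e^{i\tau},e^{3i\tau}).
\]
Let $\Ui\in C_0^\infty(\{x_1<-R\};\R^3)$ satisfy $e_1\cdot\Ui=\dv\Ui=0$. We take
\begin{equation}\label{data2}
f=\big(2\delta h^{1/2}\Ui(x_1,x'/\rho)\cos(x_1/h),\,0\big),\qquad a=\delta h^{1/2}\rho,
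\end{equation}
with $\rho=1$ (a \emph{wide} beam) or $\rho=h^{1/2}$ (a \emph{narrow} beam). In the variable $y=x'/\rho$, define
\[
\begin{aligned}
U_0&=J_0(x_1,y)\,\Ui(x_1-t,y),&\chi_*&=\chi^{(3)}(x_1,y)&&\text{(wide)},\\
U_0&=J_0(x_1,0)\,(e^{it\Delta_y/2}\Ui)(x_1-t,y),&\chi_*&=\chi^{(3)}(x_1,0)&&\text{(narrow)}.
\end{aligned}
\]

\begin{theorem}\label{thm2}
Fix $T$ and $m$. There are $\delta_0,h_0,c,C>0$ such that the following holds for $0<\delta\le\delta_0$ and $0<h\le h_0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{[Beams comparable to the applied field.]} The solution with datum \eqref{data2} exists and is smooth on $[0,T]\times\R^3$, and $\sup_t\|u-u^\lin\|_{H_h^m}\le C\delta a$. In $\{x_1>-R\}$, uniformly in $t$,
\begin{equation}\label{explicit}
\cE=\delta h^{1/2}\re\big(U_0\,e^{i\phi/h}\big)+O_{H^m_h}\big((\delta+h/\rho)a\big).
\end{equation}
\item \emph{[Sharpness.]} If $\uE_0\ne0$ and $\chi_*U_0\not\equiv0$ for $0<t<T$, then
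\[
\sup_{0\le t\le T}\|\cE-\cE^\lin\|_{L^2}\ge c\,\delta a .
\]
\end{enumerate}
\end{theorem}

For $\rho=1$ and $\delta=h$, \eqref{explicit} is the formula of \cite[Theorem 1(b),(c)]{ES}, with the same error $O(h^{5/2})$. By Theorem~\ref{thm2}, the DC Kerr law holds to leading order for such a plane wave exactly when $\delta\to0$. The existence proof in part (a) follows the classical singular system method \cite{JMR1}.

For the narrow beam, $a=\delta h$ and $\|f\|_{\ell,h}\le C_\ell a$. The nonlinear error is then at least $ca^2/h$, while Theorem~\ref{thm1} bounds it by $Ca^2h^{-1}\sqrt{\log(1/h)}$. If $\delta$ is fixed, the left-hand side of \eqref{law} is not $o(a)$, by Proposition~\ref{prlin} below. Thus both the range \eqref{kappa} and the nonlinear error are optimal up to the factor $\sqrt{\log(1/h)}$.

Our last result concerns the inverse problem.

\begin{theorem}\label{thm3}
Assume that $(\bar B,\ve\,dx^2)$ carries a smooth strictly convex function, and let $T$ exceed the length of every geodesic in $\bar B$. Consider two isotropic coefficients $\chi_1^{(3)},\chi_2^{(3)}$, with applied fields having the same leading term $\uE_0$, nowhere zero on $\bar B$. Suppose that for all $\omega\in S^2$ and all $\Ui\in C_0^\infty(\R^3\setminus\bar B;\R^3)$ with $\omega\cdot\Ui=\dv\Ui=0$, the beams with datum $(2h^{3/2}\Ui\cos(x\cdot\omega/h),0)$ satisfy $\cE_1=\cE_2$ on $[0,T]\times(\R^3\setminus\bar B)$ for all small $h$. Then $\chi_1^{(3)}=\chi_2^{(3)}$.
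\end{theorem}

The convexity hypothesis does not exclude conjugate points, see \cite{PSUZ}.

Section~\ref{sec_red} sets up the system for the beam and states two weighted estimates, whose proofs are given in Section~\ref{sec_lem}. The linear polarization law is derived in Section~\ref{sec_lin}, and the applied field is constructed in Section~\ref{sec_static}. Section~\ref{sec_exact} contains the nonlinear analysis, and Section~\ref{sec_inv} treats the inverse problem.

\section{Reduction to a system for the beam}\label{sec_red}

\subsection{The equations}
Subtracting the static solution turns \eqref{Max} into
\begin{equation}\label{sys}
\p_t\mathcal D(\cE)=\curl H,\qquad \p_tH=-\curl\cE,\qquad\dv\mathcal D(\cE)=\dv H=0,
\end{equation}
where
\[
\mathcal D(\cE)=\ve\cE+\Theta,\qquad\Theta=hK\cE+\cN(\cE),\qquad \cN(\cE)=3h^{1/2}\chi[\uE,\cE,\cE]+\chi[\cE,\cE,\cE].
\]
Dropping $\cN$ gives the system for $u^\lin$. Let $P=-\ve^{-1}\Delta$, which is self-adjoint and nonnegative on $L^2(\ve\,dx)$. From \eqref{sys} we get
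\begin{gather}
\dv\cE=-\nabla\log\ve\cdot\cE-\ve^{-1}\dv\Theta,\label{div}\\
\ve(\p_t^2+P)\cE=\nabla(\nabla\log\ve\cdot\cE)+\nabla(\ve^{-1}\dv\Theta)-\p_t^2\Theta.\label{wave}
\end{gather}

The matrix $\mathcal D'(\cE)$ is symmetric. Hence the evolution equations in \eqref{sys} are symmetric hyperbolic as long as
\begin{equation}\label{hyp}
|\mathcal D'(\cE)-\ve|\le\tfrac12\min\ve ,
\end{equation}
and they propagate the divergence conditions. We let the data depend smoothly on a parameter $\theta\in\T=\R/2\pi\mathbb Z$, and regard $u$ as a function of $(t,x,\theta)$. We use the standard local theory \cite[Theorems 2.1, 2.2]{Ma}: for fixed $h$, smooth compactly supported data have a unique smooth solution, which continues as long as \eqref{hyp} holds and its $C^1$ norm stays bounded.

The speed is one outside $B$. So for $t\le T$, all solutions are supported in a fixed ball. We let $B_1$ be the concentric ball with radius larger by $1$. For $t\le t_0:=\min(T,\operatorname{dist}(\mathcal K,B))$ they vanish in $B$ and solve the vacuum system $\p_tu=\mathcal Mu$, where $\mathcal M(\cE,H)=(\curl H,-\curl\cE)$.

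\subsection{Two weighted estimates}
Put $L=\log(1/h)$. For a function $W\ge0$ on $\R^3$, define
\[
[W]=\sup_{y\in\R^3,\ r\ge h}\frac1r\int_{B(y,r)}W\,dx,\qquad [W]_*=[W]+h^2\|W\|_{L^\infty}.
\]
The average $\widetilde W(x)=h^{-3}\int_{B(x,h)}W$ satisfies
\begin{equation}\label{avg}
[\widetilde W]_*\le C[W].
\end{equation}

\begin{lemma}\label{lemM}
Let $A(s,x)$ be a smooth real symmetric matrix with $|A-\ve|\le\frac12\min\ve$. Let $w=(w_E,w_H)$ and $F$ be real, smooth and compactly supported in $[0,t]\times\R^3$, and assume that
\[
\p_t(Aw_E+F)=\curl w_H,\quad\p_tw_H=-\curl w_E,\quad\dv(Aw_E+F)=\dv w_H=0 .
\]
Then, with $C$ depending on $\ve$ only,
\begin{multline*}
\sup_{s\le t}\|w(s)\|^2_{L^2}+\Big[\int_0^t|w|^2ds\Big]\le C\|w(0)\|_{L^2}^2\\
+C\int_0^t\!\!\int\Big(\big(h^{-1}|A-\ve|+|\p A|\big)|w|^2+|\p F||w|\Big)dx\,ds .
\end{multline*}
\end{lemma}

\begin{lemma}\label{lemH}
Let $W,V\ge0$ be bounded and supported in $B_1$. Let $\lambda\ge1$, and let $z\in H^2(\R^3)$ solve $(P-\lambda^2)z=g_1+Vg_2$ with $g_1,g_2\in L^2$. Then
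\begin{equation}\label{trace}
\int W|z|^2\le CL[W]_*\Big(\lambda\|z\|_{L^2}^2+\lambda^{-1}\|g_1\|_{L^2}^2+L[V]_*\int V|g_2|^2\Big).
\end{equation}
Moreover, every $z\in H^1(\R^3)$ satisfies
\begin{equation}\label{trace0}
\int W|z|^2\le CL[W]_*\|z\|^2_{H^1}.
\end{equation}
\end{lemma}

\subsection{Commuting vector fields}
We use one of two families $\Gamma$ of constant vector fields:
\begin{align}
\Gamma&=(Z,\ \p_\theta,\ h\p_1,\ h\p_2,\ h\p_3),\qquad Z=\p_t-h^{-1}\p_\theta,\label{G1}\\
\Gamma&=(h\p_t,\ \p_\theta,\ \p_1+h^{-1}\p_\theta,\ \rho\p_2,\ \rho\p_3).\label{G2}
\end{align}
The second is used only in Theorem~\ref{thm2}, where $\ve=1$. Write $|g|_k^2=\sum_{|\alpha|\le k}|\Gamma^\alpha g|^2$; this is a function of $(t,x,\theta)$. In both cases $|h\p g|\le C|g|_1$, and $\Gamma^\alpha(\ve+hK)=O(h)$ for $\alpha\neq0$.

Fix $n=m+5$ and $N=2n$. In a product carrying at most $N+1$ derivatives, at most one factor has more than $n$. Also $h^{1/2}|\cE|_n\le h+|\cE|_n^2$. Therefore, for $k\le N$,
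\begin{equation}\label{prod}
|\cN(\cE)|_k\le C\big(h^{1/2}|\cE|_n+|\cE|_n^2\big)|\cE|_k,\qquad|\Theta|_k\le C\big(h+|\cE|_n^2\big)|\cE|_k .
\end{equation}
For $|\alpha|\le N$, write $\Gamma^\alpha\mathcal D(\cE)=A\,\Gamma^\alpha\cE+F_\alpha$ with $A=\mathcal D'(\cE)$. No factor in $F_\alpha$ has $N$ derivatives. For the same reasons as before,
\[
|A-\ve|_1\le C(h+|\cE|_n^2),\qquad|F_\alpha|_1\le C(h+|\cE|_n^2)|\cE|_N .
\]
Define
\[
M_k(u;t)^2=\sup_{s\le t}\iint|u|_k^2\,dx\,d\theta+\Big[\int_0^t\!\!\int_\T|u|_k^2\,d\theta\,ds\Big].
\]
We apply Lemma~\ref{lemM} to $\Gamma^\alpha u$, integrate in $\theta$, sum over $\alpha$, and use Gr\"onwall's inequality. Under \eqref{hyp} and for $t\le T$, this gives
\begin{equation}\label{energy}
M_N(u;t)^2\le CM_N(u;0)^2+Ch^{-1}\int_0^t\!\!\iint|\cE|_n^2\,|u|_N^2\,dx\,d\theta\,ds .
\end{equation}
For $u^\lin$ and $u^\off$, the last term is absent.

The difference $v=u-u^\lin$ has zero data. For $|\alpha|\le N-1$, Lemma~\ref{lemM} applies to $\Gamma^\alpha v$ with $A=\ve+hK$ and $F=\Gamma^\alpha\cN(\cE)+[\Gamma^\alpha,A](\cE-\cE^\lin)$. By \eqref{prod} and Gr\"onwall's inequality,
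\begin{equation}\label{diff}
M_{N-1}(v;T)^2\le C\int_0^T\!\!\iint\big(h^{-1/2}|\cE|_n+h^{-1}|\cE|_n^2\big)|u|_N|v|_{N-1}\,dx\,d\theta\,ds.
\end{equation}

\subsection{The phase of the carrier}\label{sec_phase}
We now embed a general $f$ in a family adapted to \eqref{G1}. Let $q(s)=c_N\int_{-1}^s(1-r^2)^Ndr$, with $c_N$ chosen so that $q(0)=1$. Then $q-1$ is odd, and $(s+1)^N$ divides $q$. Set
\begin{equation}\label{lift}
\mathbf f=q(ih\mathcal M)f,\qquad u|_{t=0}=\re(e^{-i\theta}\mathbf f).
\end{equation}
These fields are divergence free and supported in $\mathcal K$. Since $\re\mathbf f=f$, the original problem is the one with $\theta=0$.

At $t=0$, the field $Z$ acts on $\mathbf f$ as $\mathcal M+i/h=-ih^{-1}(ih\mathcal M-1)$. On divergence free fields, $ih\mathcal M$ is a Hermitian Fourier multiplier with eigenvalues $s=\pm h|\xi|$, where $\xi$ is the unscaled frequency. For $j\le N$,
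\[
h^{-j}|s-1|^j|q(s)|\le Ch^{-j}|s^2-1|^j(1+|s|)^{2N+1-j}\le C\big||\xi|-h^{-1}\big|^j(1+|s|)^{2N+1}.
\]
Also $1+|s|\le2(1+||\xi|-h^{-1}|)$. With $\ell=3N+1$, we conclude that
\begin{equation}\label{init}
M_N(u;0)\le C\|f\|_{\ell,h}.
\end{equation}

\section{The linear geometric optics}\label{sec_lin}

The transport law in this section is classical \cite{Sh,NS}. We need it in an operator form that is insensitive to caustics. We use the basic semiclassical calculus, see \cite{Zw}. Let $\hat p=\Op(p)=\frac12(1+h^2P)$ and $\mathcal U(t)=e^{-it\hat p/h}$.

\begin{proposition}\label{prlin}
If $\|f\|_{\ell,h}\le a$, then, uniformly in $t\in[0,T]$,
\[
\cE^\lin_+(t)=\Op(Q(t))\,\mathcal U(t)\cE_+(0)+O_{H^m_h}(ha)=\Op(J(t))\,\cE^\off_+(t)+O_{H^m_h}(ha).
\]
\end{proposition}

\begin{proof}
Let $\bE$ be the electric part of the complex solution of the linearized system with datum $\mathbf f$. Then $\cE^\lin=\re\bE$ at $\theta=0$. Put $Y=\p_t+i/h$. By \eqref{energy} and \eqref{init}, $Y^j\bE=O(a)$ in $H_h^{m+2}$ for $j\le2$. All remainders below are in $H^m_h$.

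We have $h\p_t\bE=-i\bE+O(ha)$, and hence $\bE=\cE^\lin_++O(ha)$. Likewise $h^2\p_t^2\bE=-\bE+O(ha)$. Equation \eqref{wave} with $\Theta=hK\bE$ then gives
\begin{equation}\label{shell}
(1-h^2P)\bE=O(ha).
\end{equation}
Next we insert $\p_t^2=Y^2-2ih^{-1}\p_t+h^{-2}$ in the left-hand side of \eqref{wave}, and multiply by $ih/(2\ve)$. This yields
\[
\p_t\bE+\frac ih\hat p\,\bE=\Op(b')\bE+O(ha),\qquad b'=-\frac{\xi\otimes\nabla\log\ve}{2\ve}+\frac i{2\ve}\Big(\Id-\frac{\xi\otimes\xi}\ve\Big)K_0 .
\]
The symbols $b'$ and $b$ agree on $\{|\xi|^2=\ve\}$. So $b'-b=(1-|\xi|^2/\ve)\,r$, where $r$ is bounded with all its derivatives. By \eqref{shell}, we may replace $b'$ by $b$.

Since $\frac ih[\hat p,\Op(Q)]=\Op(\{p,Q\})+O(h)$, the function $\Op(Q(t))\mathcal U(t)\bE(0)$ solves the same equation up to $O(ha)$, with the same initial value. The operators $\mathcal U(t)$ and $\Op(b)$ are uniformly bounded on $H^m_h$; for $\mathcal U(t)$, use the equivalent norm $\|(1+h^2P)^{m/2}\cdot\|_{L^2(\ve dx)}$. Duhamel's formula and Gr\"onwall's inequality give the first equality.

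The same argument with $K=0$ gives $\cE_+^\off=\Op(Q^\off)\mathcal U(t)\cE_+(0)+O(ha)$. The second equality follows, because $\Op(J)\Op(Q^\off)=\Op(Q)+O(h)$.
\end{proof}

\section{The applied electric field}\label{sec_static}

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
For $F\in L^2$, let $\mathcal TF=\nabla\psi$, where $\psi\in\dot H^1(\R^3)$ solves $\dv(\ve\nabla\psi+F)=0$. By the Lax--Milgram lemma and elliptic regularity, $\mathcal T$ is bounded on $H^k$ for each $k\ge 0$. Put $\uE_0=E_\infty+\mathcal T(\chi^{(1)}E_\infty)$. The two equations in \eqref{static} follow from
\begin{equation}\label{fix}
\uE=\uE_0+h\,\mathcal T\big(\chi[\uE,\uE,\uE]\big).
\end{equation}
As $H^3$ is an algebra, for small $h$ the right-hand side is a contraction on the set $\|\uE-\uE_0\|_{H^3}\le1$.

The potential of the fixed point is locally bounded in $C^{2,1/2}$, uniformly in $h$. It solves a quasilinear equation whose linearization has the uniformly positive matrix $\ve+hK$. Differentiating this equation and using the Schauder estimates, we find that $\uE$ is smooth, and bounded in $C^\infty(\bar B)$ uniformly in $h$. Now \eqref{fix} shows that $\uE-\uE_0=O(h)$ in every $H^k$.
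\end{proof}

\section{The weighted estimates: proofs of Lemmas \ref{lemM} and \ref{lemH}}\label{sec_lem}

\begin{proof}[Proof of Lemma~\ref{lemM}]
Write $(E,H)$ for $w$, and let $d=AE$. The energy identity
\[
\frac{d}{dt}\int\big(E\cdot d+|H|^2\big)=-\int\big((\p_tA)E\cdot E+2E\cdot\p_tF\big)
\]
gives the bound for $\sup_s\|w(s)\|^2_{L^2}$.

For the other term we use the momentum. We have $(\curl E\times d)_i=d_j\p_jE_i-d_j\p_iE_j$, and the symmetry of $A$ gives $2d_j\p_iE_j=\p_i(E\cdot d)-(\p_iA)E\cdot E$. Together with $\dv d=-\dv F$ and $\dv H=0$, this implies
\[
\p_t(d\times H)_i+\p_j\sigma_{ij}=-(\p_tF\times H)_i+(\dv F)E_i+\tfrac12(\p_iA)E\cdot E,
\]
where $\sigma_{ij}=\frac12(E\cdot d+|H|^2)\delta_{ij}-E_id_j-H_iH_j$.

Fix $y$ and $r\ge h$. Let $\varrho=(r^2+|x-y|^2)^{1/2}$ and $X=(x-y)/\varrho$, so that $|X|\le1$. Multiplying the last identity by $X_i$ and integrating, we obtain
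\[
\int_0^t\!\!\int\sigma_{ij}\p_jX_i\le C\sup_{s\le t}\|w(s)\|^2_{L^2}+C\int_0^t\!\!\int\big(|\p F||w|+|\p A||w|^2\big).
\]
The symmetric matrix $\nabla X$ has eigenvalues $\varrho^{-1},\varrho^{-1},r^2\varrho^{-3}$. Hence $|\nabla X|\le Ch^{-1}$, and $\frac12(\dv X)\Id-\nabla X\ge\frac12r^2\varrho^{-3}\Id$. It follows that
\[
\sigma_{ij}\p_jX_i\ge\frac{r^2}{2\varrho^3}\big(\ve|E|^2+|H|^2\big)-Ch^{-1}|A-\ve||E|^2 .
\]
On $B(y,r)$ we have $r^2\varrho^{-3}\ge2^{-3/2}r^{-1}$. It remains to take the supremum over $y$ and $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemH}]
Split $\R^3$ into $B(x,h)$, the $O(L)$ dyadic shells around $x$ with radii between $h$ and $1$, and the rest. This gives
\[
\sup_x\int\frac{W(y)}{|x-y|}\,dy\le CL[W]_* .
\]
By Schur's test, any operator $\mathcal G$ whose kernel is bounded by $|x-y|^{-1}$ satisfies
\begin{equation}\label{schur}
\|W^{1/2}\mathcal GV^{1/2}\|_{L^2\to L^2}\le CL\,[W]_*^{1/2}[V]_*^{1/2}.
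\end{equation}
The choice $\mathcal G=(1-\Delta)^{-1}$, $V=W$ bounds $\|W^{1/2}(1-\Delta)^{-1/2}\|^2$, and proves \eqref{trace0}.

Let $S(t)=\sin(t\sqrt P)/\sqrt P$, and let $\mathrm d(x,y)$ be the distance in the metric $\ve\,dx^2$. We use Hadamard's form of the fundamental solution in three space dimensions \cite[Chapter 4]{Fr}. There is $t_1>0$ such that for $0<t<t_1$ the kernel of $S(t)$ is
\[
\alpha_0(x,y)\,\frac{\boldsymbol\delta(t-\mathrm d(x,y))}{\mathrm d(x,y)}+\alpha_1(t,x,y)\,\mathbf 1_{\{\mathrm d(x,y)<t\}},
\]
where $\boldsymbol\delta$ is the Dirac mass and $\alpha_0,\alpha_1$ are bounded. The bounds are global because $\ve=1$ outside $B$. Consequently, for continuous $\gamma$,
\begin{equation}\label{had}
\text{the kernel of }\int_0^{t_1}\gamma(t)S(t)\,dt\text{ is bounded by }\frac{C\sup|\gamma|}{|x-y|}.
\end{equation}

For $\zeta\in C_0^\infty([0,t_1/2))$, put $G_\zeta=\int_0^\infty\zeta(t)e^{i\lambda t}S(t)\,dt$. We have the identity $S(t)S(t')=\frac12\int_{|t-t'|}^{t+t'}S(r)\,dr$. Taking adjoints in $L^2(\ve\,dx)$, we get $G_\zeta G_\zeta^*=\int_0^{t_1}\gamma(r)S(r)\,dr$, where
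\[
\gamma(r)=\frac12\int_0^\infty\overline{\zeta(t')}\,e^{-i\lambda t'}\int_{|r-t'|}^{r+t'}\zeta(t)e^{i\lambda t}\,dt\,dt' .
\]
One integration by parts in $t$ shows that $|\gamma|\le C\lambda^{-1}\|\zeta\|_{C^1}^2$. By \eqref{had} and \eqref{schur},
\begin{equation}\label{TT}
\|W^{1/2}G_\zeta\|^2_{L^2\to L^2}\le C\lambda^{-1}L[W]_*\|\zeta\|^2_{C^1}.
\end{equation}

Now fix $\zeta$ equal to $1$ near $0$. Since $S''=-PS$, $S(0)=0$ and $S'(0)=\Id$, two integrations by parts give
\[
z=G_\zeta(P-\lambda^2)z+G_{2i\lambda\zeta'+\zeta''}\,z=G_\zeta g_1+G_{2i\lambda\zeta'+\zeta''}\,z+G_\zeta Vg_2 .
\]
We estimate the first two terms by \eqref{TT}. For the third, we apply \eqref{had} and \eqref{schur} to $(W^{1/2}G_\zeta V^{1/2})(V^{1/2}g_2)$. This proves \eqref{trace}.
\end{proof}

\section{Exact solutions}\label{sec_exact}

\subsection{General beams}
\begin{proof}[Proof of Theorem~\ref{thm1}(b),(c)]
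We use the family \eqref{G1} and the data \eqref{lift}. Suppose that a smooth solution satisfying \eqref{hyp} exists on $[0,t]$, where $t_0\le t\le T$. Put $M=M_N(u;t)$ and
\[
\nu(x)=\int_0^t\!\!\int_\T|u|_N^2\,d\theta\,ds,\qquad V(x)=\sup_{s\le t,\ \theta}|\cE|_n^2,\qquad\cI=\int V\nu\,dx .
\]
Then $[\nu]\le M^2$. By \eqref{energy} and \eqref{init},
\begin{equation}\label{E1}
M^2\le C_1^2a^2/2+Ch^{-1}\cI
\end{equation}
for a fixed constant $C_1$. The task is to estimate $\cI$.

\smallskip\noindent\emph{Step 1: pointwise bounds.}
In the five coordinates $(s,\theta+s/h,x/h)$, the fields \eqref{G1} are the coordinate derivatives. Since $t\ge t_0$, Sobolev's inequality gives, with a uniform constant,
\begin{equation}\label{sob}
\sup_{s\le t,\ \theta}|g(s,x,\theta)|^2\le Ch^{-3}\int_{B(x,h)}\int_0^t\!\!\int_\T|g|_3^2\,d\theta\,ds\,dy .
\end{equation}
Let $\mu=\int_0^t\int_\T|\cE|_{n+3}^2\,d\theta\,ds\le\nu$. From \eqref{sob} and \eqref{avg} we obtain
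\begin{equation}\label{pw}
V\le C\widetilde\mu,\qquad[V]_*\le CM^2,\qquad\sup|u|_{N-3}\le CM/h .
\end{equation}

\smallskip\noindent\emph{Step 2: the oscillating modes.}
Let $z=\Gamma^\alpha\cE$ with $|\alpha|\le n+3$, and note that $n+5\le N$. We divide \eqref{wave} by $\ve$, substitute $\p_t^2=h^{-2}\p_\theta^2+2h^{-1}Z\p_\theta+Z^2$ on the left, and apply $\Gamma^\alpha$. The commutator $[\Gamma^\alpha,P]\cE$ is bounded by $Ch^{-1}|\cE|_N$. With \eqref{prod}, this gives
\[
|(P+h^{-2}\p_\theta^2)z|\le C(h^{-1}+h^{-2}V)|\cE|_N .
\]
So we can write $(P+h^{-2}\p_\theta^2)z=g_1+Vg_2$, with $|g_1|\le Ch^{-1}|\cE|_N$ and $|g_2|\le Ch^{-2}|\cE|_N$.

Let $z_k$ be the Fourier coefficients of $z$ in $\theta$. As $V$ does not depend on $\theta$, for $k\ne0$ and at each time we may apply \eqref{trace} to $z_k$ with $\lambda=|k|/h$. We sum in $k$, using $\sum|k|\,|z_k|^2\le C\int_\T|\p_\theta z|^2d\theta$, and integrate in time. For bounded $W\ge0$ supported in $B_1$, the result is
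\begin{equation}\label{modes}
\sum_{k\ne0}\int_0^t\!\!\int W|z_k|^2\le CL[W]_*\big(h^{-1}M^2+Lh^{-4}M^2\cI\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the zero mode.}
A $\theta$-derivative has mean zero, so $\curl z_0=-(Z\Gamma^\alpha H)_0$. By \eqref{div} and \eqref{prod}, $|\dv z|\le C(1+h^{-1}V)|\cE|_N$. Therefore, by \eqref{pw},
\[
\int_0^t\|z_0\|_{H^1}^2\,ds\le C\big(M^2+h^{-2}\|V\|_{L^\infty}\cI\big)\le C\big(M^2+h^{-4}M^2\cI\big).
\]
In view of \eqref{trace0}, the mode $k=0$ also obeys the bound \eqref{modes}.

Summing over $\alpha$, we see that $\int W\mu$ is bounded by the right-hand side of \eqref{modes}. Now let $W\ge0$ be supported where the solutions are, so that $\supp\widetilde W\subset \bar B_1$. By \eqref{pw}, $\int VW\le C\int\widetilde\mu\,W=C\int\mu\,\widetilde W$. Using \eqref{avg}, we arrive at
\begin{equation}\label{key}
\int VW\,dx\le C[W]\big(h^{-1}LM^2+h^{-4}L^2M^2\cI\big).
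\end{equation}

\smallskip\noindent\emph{Step 4: closing the estimates.}
Assume that $M\le2C_1a$. Then $LM^2h^{-2}\le4C_1^2\kappa^2$. Taking $W=\nu$ in \eqref{key}, we get
\[
\cI\le Ch^{-1}LM^4+C(LM^2h^{-2})^2\,\cI .
\]
The quantity $\cI$ is finite, so for small $\kappa_0$ the last term can be absorbed. Going back to \eqref{key}, we obtain
\begin{equation}\label{closed}
\cI\le Ch^{-1}La^4,\qquad\int VW\,dx\le Ch^{-1}La^2\,[W].
\end{equation}
Now \eqref{E1} gives $M^2\le C_1^2a^2/2+C\kappa^2a^2$, and hence $M\le C_1a$ for small $\kappa_0$. Moreover, by \eqref{pw}, $|\mathcal D'(\cE)-\ve|\le C(h+\kappa^2)$. For small $h_0$ and $\kappa_0$, this improves \eqref{hyp} by a factor of two.

On $[0,t_0]$ the solution equals $u^\lin$, so $M_N(u;t_0)\le C_1a$ if $C_1$ was chosen large enough. For fixed $h$, $M_N(u;t)$ is continuous in $t$, and by \eqref{pw} it controls the $C^1$ norm of $u$. By the continuation principle, the solution exists on $[0,T]$ with $M_N(u;T)\le C_1a$. The $L^\infty$ bound for $u$ follows from \eqref{pw}.

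\smallskip\noindent\emph{Step 5: comparison with the linear solution.}
Let $t=T$, $v=u-u^\lin$, $M'=M_{N-1}(v;T)$, and $W=\int_0^T\int_\T|v|_{N-1}^2\,d\theta\,ds$. Then $[W]\le M'^2$ and $\int W\le TM'^2$. By \eqref{diff}, the Cauchy--Schwarz inequality and \eqref{closed},
\[
M'^2\le C\,\cI^{1/2}\Big(h^{-1/2}M'+h^{-1}\Big(\int VW\Big)^{1/2}\Big)\le C\kappa a(1+\kappa)M' .
\]
Thus $M'\le C\kappa a$. We restrict to $\theta=0$, using Sobolev's inequality in $\theta$ for the $L^2$ bound and \eqref{sob} for the $L^\infty$ bound. Since $m+1\le N-4$, this proves (b). Part (c) follows from (b) and Proposition~\ref{prlin}.
\end{proof}

\subsection{Wide and narrow beams}
\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
We use the family \eqref{G2}, and replace $\cos(x_1/h)$ in \eqref{data2} by $\cos(x_1/h-\theta)$. This function is annihilated by $\p_1+h^{-1}\p_\theta$, so $M_N(u;0)\le Ca$. Sobolev's inequality in the four coordinates $(x_1,x'/\rho,\theta-x_1/h)$ gives $\sup|u|_{N-3}\le C\rho^{-1}M$, where $M=M_N(u;t)$. Hence \eqref{energy} implies
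\[
M^2\le Ca^2+CTh^{-1}\rho^{-2}M^4,\qquad\text{where }\ h^{-1}\rho^{-2}a^2=\delta^2 .
\]
For small $\delta_0$, the continuity argument gives a solution on $[0,T]$ with
\begin{equation}\label{bd2}
M\le Ca,\qquad\sup|u|_n\le C\delta h^{1/2}.
\end{equation}
Then \eqref{diff} yields $M_{N-1}(u-u^\lin;T)\le C\delta a$, and we restrict to $\theta=0$ as before.

It remains to compute $\cE^\lin$. Near the frequencies $\pm e_1/h$, write $\xi=\pm e_1/h+\zeta$. Then $||\xi|-h^{-1}|\le2|\zeta_1|+h|\zeta|^2$. Since $h\le\rho^2$, it follows that $\|f\|_{\ell,h}\le Ca$, and Proposition~\ref{prlin} applies. Also $\cE_+^\off=e^{-it\sqrt{-\Delta}}\cE(0)+O(ha)$, and
\[
|e_1/h+\zeta|=h^{-1}+\zeta_1+\tfrac h2|\zeta'|^2+O(h^2|\zeta|^3).
\]
So, up to $O(ah/\rho)$ in $H^m_h$, $\cE_+^\off$ is the sum of two waves. One has frequency $-e_1/h$ and is supported in $\{x_1<-R\}$. The other is $\delta h^{1/2}e^{i\phi/h}$ times $\Ui(x_1-t,y)$ in the wide case, and times $(e^{it\Delta_y/2}\Ui)(x_1-t,y)$ in the narrow case.

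By Taylor's formula in $\xi$, $\Op(J)$ acts on these waves as multiplication by $J(t,x,\mp e_1)$, again up to $O(ah/\rho)$. Here $b^\off=0$ and $b(x,e_1)=\frac i2\chi^{(3)}|\uE_0|^2\diag(0,1,3)$. Thus $J(t,x,e_1)=J_0(x)$ where $x_1-t<-R$. In the narrow case, replacing $J_0(x_1,\rho y)$ by $J_0(x_1,0)$ costs $O(\rho a)=O(ah/\rho)$. This proves \eqref{explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
We detect the second harmonic. The difference $v_E=\cE-\cE^\lin$ satisfies
\[
\p_t^2\big((1+hK)v_E+\cN(\cE)\big)+\curl\curl v_E=0 .
\]
Take $\gamma\in C_0^\infty((0,T)\times(-R,R)\times\R^2;\mathbb C^3)$ and set
\[
w=\frac h{2i}\curl\big(\gamma(t,x_1,x'/\rho)\,e^{2i\phi/h}\big).
\]
This field is divergence free and supported in a set of measure $O(\rho^2)$. Moreover,
\[
\p_t^2w=-4h^{-2}e^{2i\phi/h}\big(e_1\times\gamma+O(h/\rho)\big),\qquad(1+hK)\p_t^2w-\Delta w=O(h^{-1}),
\]
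where the second bound uses $\rho^{-2}\le h^{-1}$. Pairing the equation with $\bar w$, we get
\begin{equation}\label{pair}
\Big|\iint\cN(\cE)\cdot\p_t^2\bar w\,dx\,dt\Big|\le Ch^{-1}\rho\,\sup_t\|v_E\|_{L^2}.
\end{equation}

By \eqref{bd2}, the cubic part of $\cN$ contributes $O(h^{-2}\delta h^{1/2}a^2)=O(\delta^3h^{-1/2}\rho^2)$ to the integral. The quadratic part is $h^{1/2}\chi^{(3)}(2(\uE\cdot\cE)\cE+|\cE|^2\uE)$. We substitute \eqref{explicit} in it, and replace $\chi^{(3)}$ by $\chi_*$ and $\uE$ by $\uE_0$. The resulting error in the integral is $O((\delta+h/\rho)\delta^2h^{-1/2}\rho^2)$.

What is left contains the harmonics $0$ and $\pm2$. The coefficient of $e^{2i\phi/h}$ is $\frac14\delta^2h^{3/2}\Sigma$, where
\[
\Sigma=\chi_*|\uE_0|\,\big(0,\ 2U_{0,2}U_{0,3},\ U_{0,2}^2+3U_{0,3}^2\big).
\]
The other two harmonics gain a factor $h$ after an integration by parts in $t$. So the integral in \eqref{pair} equals
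\[
-\delta^2h^{-1/2}\rho^2\Big(\int\Sigma\cdot\overline{e_1\times\gamma}\,dt\,dx_1\,dy+O(\delta+h/\rho)\Big).
\]
The vector $\Sigma$ is orthogonal to $e_1$, and is nonzero wherever $\chi_*U_0$ is. We can therefore fix $\gamma$, independent of $h$ and $\delta$, for which the last integral is not zero. For small $\delta_0$ and $h_0$, \eqref{pair} gives $\sup_t\|v_E\|_{L^2}\ge c\,\delta^2h^{1/2}\rho=c\,\delta a$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec_inv}

The convex function excludes trapped rays \cite[Lemma 2.1]{PSUZ}. Let $\Phi_t$ be the Hamiltonian flow of $p$. Take a ray through $B$, and a point $(x_0,\omega)$ on it shortly before it enters, so that $\Phi_T(x_0,\omega)$ lies over $\R^3\setminus\bar B$. Choose $\psi\in C_0^\infty(\R^3\setminus\bar B)$ equal to $1$ at the base point of $\Phi_T(x_0,\omega)$. Given $\eta\perp\omega$, there is an admissible $\Ui$, of the form $\omega\times\nabla g$, with $\Ui(x_0)=\eta$.

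Here $a=O(h^{3/2})$, so $\kappa\to0$, and $\cE_+(0)=\cE(0)$. Let $Q_1,Q_2$ correspond to the two media. By Theorem~\ref{thm1}(b) and Proposition~\ref{prlin},
\[
\psi\Op\big(Q_1(T)-Q_2(T)\big)\,\mathcal U(T)\cE(0)=o(h^{3/2})\quad\text{in }L^2 .
\]
By Egorov's theorem \cite{Zw}, $\Op(q_T)\cE(0)=o(h^{3/2})$, where $q_T=(\psi(Q_1(T)-Q_2(T)))\circ\Phi_T$. On the other hand,
\[
\lim_{h\to0}h^{-3}\|\Op(q_T)\cE(0)\|_{L^2}^2=\sum_\pm\int|q_T(x,\pm\omega)\Ui(x)|^2dx .
\]
Hence $q_T(x_0,\omega)\eta=0$ for every $\eta\perp\omega$. In other words, $J_1=J_2$ on $\xi^\perp$ at the end of the ray.

In the isotropic case, $K_0=\chi^{(3)}(|\uE_0|^2\Id+2\uE_0\otimes\uE_0)$. By \eqref{b} and Liouville's formula,
\[
\det J|_{\xi^\perp}=\exp\Big(i\int\chi^{(3)}\,\mathsf w\,dt\Big),\qquad\mathsf w=\ve^{-1}\big(|\uE_0|^2+|\Pi_\xi\uE_0|^2\big)>0,
\]
with the integral taken along the ray. Put $g=\chi_1^{(3)}-\chi_2^{(3)}$. Then $\int g\,\mathsf w\,dt\in2\pi\mathbb Z$ for every ray. This integral is continuous on the connected set of rays entering $\bar B$, and it vanishes on the tangent ones. So it vanishes identically.

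We finish with the local theorem of Paternain, Salo, Uhlmann and Zhou \cite[Theorem 1.3]{PSUZ}, which extends \cite{UV}. It says that in dimension at least three, a function vanishes near a strictly convex boundary point if its integrals, with a smooth nonvanishing weight, vanish over all short geodesics near that point with endpoints on the boundary.

Suppose that $g\not\equiv0$. Let the strictly convex function $\varrho$ attain its maximum $c$ over $\supp g$ at $x_*$. The only possible critical point of $\varrho$ is its unique minimum \cite[Lemma 2.1]{PSUZ}, and $\supp g$ has interior points, so $d\varrho(x_*)\ne0$. Thus $x_*$ is a strictly convex boundary point of $\{\varrho\le c\}$. By convexity, a geodesic that leaves this set does not return to it. The local integrals of $g$ therefore vanish, and $g=0$ near $x_*$. This contradicts $x_*\in\supp g$. \qed

\section{Concluding remarks}

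We have not closed the logarithmic gap. For general beams with $\kappa_0h/\sqrt{\log(1/h)}<a\ll h$, we do not know whether the DC Kerr law holds. The logarithm enters only through the Schur test \eqref{schur}. It is the analogue of the endpoint logarithm in the restriction of eigenfunctions to curves in three dimensions \cite{BGT}; see \cite{WZ} for recent work on the latter.

The sharpness statement concerns the class of all beams, and a particular beam may tolerate more. Theorem~\ref{thm2} shows that for a plane wave in a medium with constant speed the threshold is $a\sim h^{1/2}$, the size of the applied field, while for a narrow beam it is $a\sim h$. In both cases the law is destroyed by the second harmonic, which the beam generates together with the applied field.

Finally, the proof uses that the beam is nearly monochromatic, since this is what turns \eqref{wave} into a family of Helmholtz equations. Pulses lasting only a few periods are not covered in the range \eqref{kappa}.

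\end{document}
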